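\documentclass[11pt]{amsart}
\usepackage{amssymb}
\numberwithin{subsection}{section}
\numberwithin{equation}{subsection}

\theoremstyle{plain}
\newtheorem*{thm*}{Theorem}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{remark}[subsection]{Remark}
\newtheorem{question}[subsection]{Question}

\newcommand\ZZ{\mathbb{Z}}
\newcommand\QQ{\mathbb{Q}}
\newcommand\CC{\mathbb{C}}
\newcommand\PP{\mathbb{P}}
\newcommand\oQ{\overline{\mathbb{Q}}}
\newcommand\cD{\mathcal{D}}
\newcommand\cO{\mathcal{O}}
\newcommand\cS{\mathcal{S}}
\newcommand\cW{\mathcal{W}}
\newcommand\cX{\mathcal{X}}
\newcommand\bmu{\boldsymbol{\mu}}
\newcommand\Perf{\operatorname{Perf}}
\newcommand\REnd{\operatorname{REnd}}
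\newcommand\RHom{\operatorname{RHom}}
\newcommand\HH{\operatorname{HH}}
\newcommand\Gal{\operatorname{Gal}}
\newcommand\ch{\operatorname{ch}}
\newcommand\cris{\mathrm{cris}}
\newcommand\rig{\mathrm{rig}}

\begin{document}

\title{Fontaine's theorem for smooth categories over the integers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background and main result}
Fontaine and Abrashkin proved that a smooth proper scheme over $\ZZ$ has $h^{a,b}=0$ on its generic fiber whenever $a\neq b$ and $a+b\leq 3$; see \cite{Fo85,Fo93,Ab}. In particular there is no elliptic curve, K3 surface or Calabi--Yau threefold over $\ZZ$. Here we ask the same question for derived categories: can a Calabi--Yau category of small dimension, for instance a K3 category, have good reduction at every prime?

This is not a formal consequence of the theorem for schemes. A semiorthogonal component of a derived category can remain smooth while the ambient variety degenerates, as Kuznetsov and Shinder have shown in many examples \cite{KS}. The component need not come from any scheme with good reduction, and smooth base change is then unavailable.

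We call a dg algebra $A$ over $\ZZ$ \emph{geometric} if it acts on a perfect complex $G$ on some projective $\ZZ$-scheme in such a way that $A_\QQ\simeq\REnd(G_\QQ)$. The scheme may have arbitrary singularities, on the generic fiber as well as on the closed fibers. This includes the endomorphism algebra of a generator of any $\ZZ$-linear semiorthogonal component of the category of perfect complexes on a projective $\ZZ$-scheme. Our main result is as follows.

\begin{thm*}[Theorem \ref{Th:main} and Corollary \ref{Cor:CY} below]
Let $A$ be a smooth geometric dg algebra over $\ZZ$. If the Hochschild homology $\HH_n(A_\QQ)$ vanishes for $|n|>3$, then it vanishes for all $n\neq 0$. In particular $A_\QQ$ is not a connected Calabi--Yau algebra of dimension $1$, $2$ or $3$, and no K3 category over $\QQ$ has a smooth geometric model over $\ZZ$.
\end{thm*}

The main step is Theorem \ref{Th:local}: the Galois representations attached to $A_\QQ$ are unramified, or crystalline, wherever $A$ is smooth. The closest earlier work concerns the crystalline half of this statement. Petrov and Vologodsky \cite{PV} conjectured a crystalline comparison theorem for smooth proper categories, and Matsumoto \cite{Ma} obtained such a comparison for categories with geometric generic fiber, using topological Hochschild homology. We use a different argument, which treats all primes in the same way and so supplies the $\ell$-adic half needed for a global conclusion. The global input is Fontaine's theorem on $7$-adic representations.

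Not every non-existence theorem over $\ZZ$ survives the passage to categories. Schr\"oer proved that there is no Enriques surface over $\ZZ$ \cite{Sc}. We show that there is a smooth geometric Enriques category over $\ZZ$. It comes from a tame stack with stabilizers $\bmu_2$, which is not Deligne--Mumford in characteristic $2$.

\subsection{Contents of the sections}
In Section \ref{Sec:kernels} we attach a kernel to two perfect complexes with an action of $A$. Smoothness of $A$ enters only here: it makes the kernel a perfect complex on the product of the integral models.

Section \ref{Sec:Chern} is independent of dg algebras. We show in Proposition \ref{Prop:span} that the K\"unneth components of the Chern character of a perfect complex on such a product span an unramified, respectively crystalline, representation.

In Section \ref{Sec:Galois} we combine the two to prove Theorem \ref{Th:local}. As a first application we obtain a categorical criterion for good reduction of abelian varieties.

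Section \ref{Sec:Z} contains the proof of the main theorem. It also records some unconditional cases of a question of Chenevier on hypersurfaces. The Enriques category is constructed in Section \ref{Sec:Enriques}.

\subsection{How far the hypotheses can be relaxed}
Smoothness cannot be dropped, because every smooth projective variety over $\QQ$ has a projective model over $\ZZ$. The bound $3$ is inherited from Fontaine's discriminant estimates, and it plays no role in Theorem \ref{Th:local}.

Our result falls short of the most general statement one could hope for. We do not treat arbitrary smooth proper dg algebras, not even those whose generic fiber is geometric. The missing point is the following.

\begin{question}
Let $A$ be smooth and proper over $\ZZ[1/N]$, and suppose only that $A_\QQ$ is the endomorphism algebra of a perfect complex on a smooth projective variety. Does Theorem \ref{Th:local}(i) still hold?
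\end{question}

Nor do we say anything new about the existence of properly elliptic surfaces or surfaces of general type over $\ZZ$, which is left open in \cite{BMP}.

\section{Smooth algebras and their kernels}\label{Sec:kernels}

Tensor products and pullbacks are derived, and categories of complexes carry their usual dg enhancements. Let $R=\ZZ[1/N]$ for some $N\geq1$. A dg algebra $A$ over $R$ is \emph{smooth} if it is perfect as a module over $A^e=A^{\mathrm{op}}\otimes_RA$. An \emph{action} of $A$ on a perfect complex $G$ on an $R$-scheme is a morphism $A\to\REnd(G)$ of dg $R$-algebras. It makes $G$ a left $A$-module and $G^\vee$ a right $A$-module.

\begin{definition}\label{Def:geometric}
The algebra $A$ is \emph{geometric} if there are a projective $R$-scheme $\cX$, a perfect complex $G$ on $\cX$ and an action of $A$ on $G$ such that $A_\QQ\to\REnd(G_\QQ)$ is a quasi-isomorphism. A \emph{smooth geometric model} over $R$ of a $\QQ$-linear dg category is a smooth geometric algebra $A$ together with an equivalence of that category with $\Perf(A_\QQ)$.
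\end{definition}

Replacing $\cX$ by the schematic closure of its generic fiber, and $G$ by its pullback, we may always assume that $\cX$ is flat over $R$.

Suppose that $A$ acts on perfect complexes $G$ and $G'$ on flat projective $R$-schemes $\cW$ and $\cW'$. We set
\[
K(G,G')=G^\vee\boxtimes_AG'=(G^\vee\boxtimes G')\otimes_{A^e}A,
\]
a complex with quasi-coherent cohomology on $\cW\times_R\cW'$. Its formation commutes with base change, and we use the same notation over $\QQ$. It is the kernel of the functor $M\mapsto\RHom(G,M)\otimes_AG'$.

\begin{lemma}\label{Lem:perfect}
If $A$ is smooth, then $K(G,G')$ is perfect.
\end{lemma}

\begin{proof}
The exact functor $M\mapsto(G^\vee\boxtimes G')\otimes_{A^e}M$ takes $A^e$ to the perfect complex $G^\vee\boxtimes G'$. It therefore takes the thick subcategory generated by $A^e$ to perfect complexes, and this subcategory contains $A$.
\end{proof}

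For kernels $K$ on $W\times W'$ and $K'$ on $W'\times W''$, write
\[
K*K'=R\mathrm{pr}_{13*}(\mathrm{pr}_{12}^*K\otimes\mathrm{pr}_{23}^*K').
\]

\begin{lemma}\label{Lem:convolution}
Let $A_\QQ$ act on perfect complexes $G,G',G''$ on projective $\QQ$-schemes $W,W',W''$. If $A_\QQ\to\REnd(G')$ is a quasi-isomorphism, then
\[
K(G,G')*K(G',G'')\simeq K(G,G'').
\]
\end{lemma}

\begin{proof}
The functor $R\mathrm{pr}_{13*}$ commutes with homotopy colimits, hence with the bar constructions computing tensor products over $A_\QQ$. By flat base change and the projection formula, the left hand side is
\[
G^\vee\boxtimes_{A_\QQ}\bigl(R\Gamma(W',G'\otimes G'^\vee)\otimes_{A_\QQ}G''\bigr).
\]
The bimodule in the middle is $\REnd(G')\simeq A_\QQ$.
\end{proof}

\section{Interlude: Chern classes on a product of singular models}\label{Sec:Chern}

In this section we fix primes $p$ and $\ell$, possibly equal, and put $\Gamma=\Gal(\oQ_p/\QQ_p)$. If $\cW$ is a flat projective $\ZZ_p$-scheme, we write $W$ for its generic fiber, $\cW_0$ for its special fiber, and $H^i(W)$ for $H^i_{\text{\'et}}(W_{\oQ_p},\QQ_\ell)$.

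Let $H$ and $H'$ be finite-dimensional vector spaces over a field. The \emph{span} of a tensor $c\in H\otimes H'$ is the image of the associated map $H^\vee\to H'$. It is the smallest subspace $S\subset H'$ with $c\in H\otimes S$, and its formation commutes with field extensions. If $H$ and $H'$ are representations of a group and the line through $c$ is stable, then $S$ is a subrepresentation.

\begin{proposition}\label{Prop:span}
Let $\cW$ and $\cW'$ be flat projective $\ZZ_p$-schemes, and let $K$ be a perfect complex on $\cW\times_{\ZZ_p}\cW'$. Let
\[
c\in\bigl(H^i(W)\otimes H^j(W')\bigr)(r),\qquad i+j=2r,
\]
be a K\"unneth component of $\ch_r(K_{\QQ_p})$, and let $S\subset H^j(W')$ be its span. Then $S$ is unramified if $\ell\neq p$, and crystalline if $\ell=p$.
\end{proposition}

The representation $H^j(W')$ itself can of course be ramified. The point is that $c$ comes from the special fiber, where there is again a K\"unneth formula.

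\subsection{The case $\ell\neq p$}
Proper base change over the strict henselization $\ZZ_p^{\mathrm{sh}}$ gives the specialization map
\[
\mathrm{sp}\colon H^*(\cW_{\overline{\mathbb F}_p},\QQ_\ell)\simeq H^*(\cW\otimes\ZZ_p^{\mathrm{sh}},\QQ_\ell)\longrightarrow H^*(W).
\]
It is a ring homomorphism, functorial in $\cW$, and inertia acts trivially on its image. Since $K$ is perfect and $\ell$ is invertible in $\ZZ_p$, the class $\ch_r(K)$ is defined on $\cW\times\cW'$. Its restriction to the geometric generic fiber therefore lies in the image of $\mathrm{sp}$. By the K\"unneth formula for the proper scheme $(\cW\times\cW')_{\overline{\mathbb F}_p}$, this image is the tensor product of the images for $\cW$ and $\cW'$. So $S$ lies in the image of $\mathrm{sp}$ for $\cW'$, and is unramified.

\subsection{The period map of a singular model}\label{SS:period}
Now let $\ell=p$. Write $B=B_\cris$, and $D(H)=(H\otimes B)^\Gamma$ for a $p$-adic representation $H$. We need the following counterpart of $\mathrm{sp}$. There are homomorphisms of graded $\QQ_p$-algebras
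\begin{equation}\label{Eq:period}
\pi_\cW\colon H^*_\rig(\cW_0/\QQ_p)\longrightarrow D(H^*(W)),
\end{equation}
functorial in the flat projective $\ZZ_p$-scheme $\cW$, which are isomorphisms when $\cW$ is smooth. A specialization map of this kind is studied by Wu \cite{Wu}. We recall how \eqref{Eq:period} is obtained by composing two standard maps, both functorial and multiplicative.

The first is Berthelot's map
\[
H^*_\rig(\cW_0/\QQ_p)\longrightarrow H^*_\cris(\cW_0/\ZZ_p)\otimes\QQ
\]
for a proper scheme; see \cite[\S1]{Be1}. Given an embedding of $\cW_0$ in a projective space over $\ZZ_p$, it restricts differential forms on the tube of $\cW_0$ to its completed divided power envelope.

The second is Beilinson's crystalline period map \cite{Bei}. For $h$-sheaves on varieties over $\oQ_p$, he identifies the sheafification of the absolute log crystalline cohomology of semistable pairs, modulo $p^n$, with the constant sheaf $A_\cris/p^n$. Because $\cW$ is proper, the semistable pairs over $W_{\oQ_p}$ whose integral model maps to $\cW$ are cofinal. Pulling back to these pairs gives maps
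\[
R\Gamma_\cris(\cW_0/(\ZZ/p^n))\longrightarrow R\Gamma_{\text{\'et}}(W_{\oQ_p},\ZZ/p^n)\otimes A_\cris/p^n .
\]
They are $\Gamma$-equivariant for the trivial action on the source. Passing to the limit and extending scalars to $B$ gives \eqref{Eq:period}. When $\cW$ is smooth, this is the crystalline comparison isomorphism.

Finally, rigid cohomology of proper schemes satisfies the K\"unneth formula, with no smoothness assumption \cite{Be2}.

\subsection{The case $\ell=p$}
Use the inclusion $\QQ_p(r)\subset B$ to regard $\ch_r(K_{\QQ_p})$ as an element of $D(H^{2r}(W\times W'))$. We claim that it lies in the image of $\pi_{\cW\times\cW'}$.

On a projective $\ZZ_p$-scheme a perfect complex is represented by a bounded complex of vector bundles, and every vector bundle becomes globally generated after twisting by a very ample line bundle. Hence $\ch_r(K_{\QQ_p})$ is a polynomial with rational coefficients in Chern classes of globally generated bundles on $\cW\times\cW'$. Each such bundle is pulled back along a $\ZZ_p$-morphism to a Grassmannian. For a Grassmannian the map \eqref{Eq:period} is surjective, so the claim follows from functoriality and multiplicativity.

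The K\"unneth formula in rigid cohomology now shows that
\[
c\in D(H^i(W))\otimes_{\QQ_p}D(H^j(W')).
\]
Write $c=\sum_{k=1}^m d_k\otimes d'_k$, where each of the families $(d_k)$ and $(d'_k)$ is linearly independent over $\QQ_p$. Let $L$ be the fraction field of $B$. Since $L^\Gamma=\QQ_p$, the map $D(H)\otimes_{\QQ_p}L\to H\otimes L$ is injective for every $p$-adic representation $H$; see \cite[\S1]{Fo94}. Both families thus remain independent over $L$.

Computing the span of $c$ over $L$, we find that $d'_1,\dots,d'_m$ is a basis of $S\otimes L$. In particular $m=\dim S$. The $d'_k$ are $\Gamma$-invariant elements of
\[
(S\otimes L)\cap(H^j(W')\otimes B)=S\otimes B.
\]
Therefore $\dim D(S)\geq\dim S$, which means that $S$ is crystalline. This proves Proposition \ref{Prop:span}. \qed

\section{The Galois representations of a smooth algebra}\label{Sec:Galois}

\subsection{Cohomological transforms on singular schemes}\label{SS:transforms}
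Fix a prime $\ell$. For a projective $\QQ$-scheme $W$, put
\[
H^+(W)=\bigoplus_kH^{2k}(W_{\oQ},\QQ_\ell(k)),\qquad
H^-(W)=\bigoplus_kH^{2k+1}(W_{\oQ},\QQ_\ell(k)).
\]
Let $\tau_W\in\mathrm{CH}_*(W)_\QQ$ be the Todd class of Baum--Fulton--MacPherson \cite[\S18.3]{Fu}. Pairing with its component of dimension $k$ gives a Galois equivariant map $H^{2k}(W_{\oQ},\QQ_\ell(k))\to\QQ_\ell$. Denote the sum of these maps, extended by zero in odd degrees, by $\int_W$. A perfect complex $K$ on $W\times W'$ then defines Galois equivariant maps
\[
\varphi_K\colon H^\pm(W)\longrightarrow H^\pm(W'),\qquad
x\longmapsto\bigl({\textstyle\int_W}\otimes\,\mathrm{id}\bigr)\bigl(\mathrm{pr}_1^*x\cdot\ch(K)\bigr).
\]
The image of $\varphi_K$ lies in a sum of Tate twists of the spans of the K\"unneth components of $\ch(K)$.

\begin{lemma}\label{Lem:RR}
Let $W_0,\dots,W_m$ be projective $\QQ$-schemes, with $W_0$ and $W_m$ smooth, and let $K_i$ be a perfect complex on $W_{i-1}\times W_i$ for $1\leq i\leq m$. Then
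\[
\varphi_{K_1*\dots*K_m}=\varphi_{K_m}\circ\dots\circ\varphi_{K_1}.
\]
\end{lemma}

\begin{proof}
Put $T=W_0\times W_m$ and $W=W_1\times\dots\times W_{m-1}$, and let $f\colon T\times W\to T$ be the projection. The convolution is $Rf_*M$, where $M$ is the tensor product of the pullbacks of the $K_i$. By the Riemann--Roch theorem for singular schemes \cite[Theorem 18.3 and Example 18.3.1]{Fu},
\[
\ch(Rf_*M)\cap\tau_T=f_*\bigl(\ch(M)\cap(\tau_T\times\tau_{W_1}\times\dots\times\tau_{W_{m-1}})\bigr).
\]
Take cycle classes. Since $T$ is smooth, cap product with $\tau_T=\mathrm{td}(T)\cap[T]$ is injective on cohomology. Hence $\ch(Rf_*M)$ is obtained from $\ch(M)=\prod_i\ch(K_i)$ by applying $\int_{W_1},\dots,\int_{W_{m-1}}$, and the formula follows.
\end{proof}

\subsection{The representations}\label{SS:V}
Let $A$ be a smooth geometric dg algebra over $R=\ZZ[1/N]$. Choose $\cX$ and $G$ as in Definition \ref{Def:geometric}, with $\cX$ flat, and put $X=\cX_\QQ$.

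Choose also a smooth projective $\QQ$-scheme $Y$ and a perfect complex $F$ on $Y$ with $A_\QQ\simeq\REnd(F)$. If $X$ is smooth we may take $(Y,F)=(X,G_\QQ)$. In general such a pair exists by a theorem of Orlov \cite[\S4]{Or}, based on \cite{KL}: the category of perfect complexes on a proper scheme over a field of characteristic zero embeds fully faithfully in that of a smooth projective scheme.

By Lemmas \ref{Lem:convolution} and \ref{Lem:RR}, the endomorphism $e=\varphi_{K(F,F)}$ of $H^\pm(Y)$ is idempotent. We define representations of $\Gal(\oQ/\QQ)$ by
\[
V_\ell^\pm=e\,H^\pm(Y).
\]
All statements below hold for every choice of $(Y,F)$. We put $h_n=\dim_\QQ\HH_n(A_\QQ)$.

\begin{lemma}\label{Lem:weights}\leavevmode
\begin{enumerate}
\item At almost all primes, $V^+_\ell$ is pure of weight $0$ and $V_\ell^-$ is pure of weight $1$.
\item The representations $V_\ell^\pm$ are Hodge--Tate at $\ell$. The multiplicity of $\CC_\ell(-j)$ is $h_{2j}$ in $V_\ell^+\otimes\CC_\ell$, and $h_{2j-1}$ in $V^-_\ell\otimes\CC_\ell$.
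\item We have $h_n=h_{-n}$ for all $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows from Deligne's theorem \cite{De}, applied at the primes where $Y$ has good reduction.

The map $e$ is induced by the algebraic correspondence $\ch(K(F,F))\cdot\mathrm{pr}_1^*\mathrm{td}(Y)$. This correspondence also acts on Hodge cohomology, where it preserves each of the spaces
\[
H_n=\bigoplus_{a-b=n}H^b(Y,\Omega_Y^a).
\]
The Hochschild--Kostant--Rosenberg isomorphism identifies $\HH_n(Y)$ with $H_n$. Under this identification, the action of an integral functor on Hochschild homology is its cohomological transform \cite[Theorem 1.2]{MS}. (The normalization there differs from ours by conjugation with $\sqrt{\mathrm{td}(Y)}$, and the statement can be checked over $\CC$.)

The functor with kernel $K(F,F)$ is the composite
\[
\Perf(Y)\xrightarrow{\ \RHom(F,-)\ }\Perf(A_\QQ)\xrightarrow{\ -\otimes_{A_\QQ}F\ }\Perf(Y).
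\]
Here the first functor takes values in perfect modules because, over a smooth algebra, every module with finite-dimensional total cohomology is perfect. The composite in the other order is the identity. Therefore $eH_n\simeq\HH_n(A_\QQ)$.

Part (3) follows by complex conjugation, since $e$ is defined on rational Betti cohomology. For (2), use the Hodge--Tate decomposition, which is compatible with algebraic correspondences \cite{Fa}. The space $H^b(Y,\Omega^a_Y)$ occurs in $H^\pm(Y)\otimes\CC_\ell$ with the twist
\[
\lfloor(a+b)/2\rfloor-a=-\lceil(a-b)/2\rceil.
\]
Applying $e$ gives the stated multiplicities.
\end{proof}

\begin{theorem}\label{Th:local}
Let $A$ be a smooth geometric dg algebra over $\ZZ[1/N]$, and let $p$ be a prime not dividing $N$.
\begin{enumerate}
\item[(i)] For $\ell\neq p$, the representations $V_\ell^\pm$ are unramified at $p$.
\item[(ii)] The representations $V_p^\pm$ are crystalline at $p$.
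\end{enumerate}
\end{theorem}

\begin{proof}
Consider the three kernels
\begin{align*}
Q&=K(F,G_\QQ)&&\text{on }Y\times X,\\
P&=K(G,G)&&\text{on }\cX\times_R\cX,\\
Q'&=K(G_\QQ,F)&&\text{on }X\times Y.
\end{align*}
They are perfect by Lemma \ref{Lem:perfect}. Two applications of Lemma \ref{Lem:convolution} give $Q*P_\QQ*Q'\simeq K(F,F)$, so by Lemma \ref{Lem:RR}
\[
e=\varphi_{Q'}\circ\varphi_{P_\QQ}\circ\varphi_Q .
\]
All three maps are Galois equivariant. Hence $V_\ell^\pm$ is a subquotient of the image of $\varphi_{P_\QQ}$.

By \ref{SS:transforms}, that image lies in a sum of Tate twists of the spans of the K\"unneth components of $\ch(P_\QQ)$. Now $P$ is perfect on the integral model, so Proposition \ref{Prop:span} applies after base change to $\ZZ_p$. These spans are thus unramified at $p$ if $\ell\neq p$, and crystalline if $\ell=p$. Both properties are preserved by Tate twists, finite sums and subquotients.
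\end{proof}

\begin{corollary}
An abelian variety $Y$ over $\QQ$ has good reduction outside $N$ if and only if $\Perf(Y)$ has a smooth geometric model over $\ZZ[1/N]$.
\end{corollary}

\begin{proof}
If $Y$ extends to an abelian scheme over $\ZZ[1/N]$, this scheme is smooth and projective. The endomorphism algebra of a generator of its category of perfect complexes is then smooth and geometric.

Conversely, given a model $A$, let $F\in\Perf(Y)$ correspond to the free $A_\QQ$-module. Then $\HH_*(A_\QQ)\simeq\HH_*(Y)$, so Lemma \ref{Lem:weights}(2) and a dimension count give $V_\ell^\pm=H^\pm(Y)$. By Theorem \ref{Th:local}, $H^1(Y_{\oQ},\QQ_\ell)$ is unramified at all $p\nmid N\ell$. We conclude by the criterion of N\'eron--Ogg--Shafarevich \cite{ST}.
\end{proof}

\section{Smooth algebras over $\ZZ$}\label{Sec:Z}

We use the following form of \cite[Th\'eor\`eme 2]{Fo93}. It is stated there for weights between $0$ and $3$, and the general case follows by a Tate twist.

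\begin{theorem}[Fontaine]\label{Th:Fontaine}
Let $V$ be a finite-dimensional $7$-adic representation of $\Gal(\oQ/\QQ)$ which is unramified outside $7$ and crystalline at $7$. Suppose that its Hodge--Tate weights lie in a set of four consecutive integers. Then every Jordan--H\"older factor of $V$ is of the form $\QQ_7(k)$ with $k\in\ZZ$.
\end{theorem}

\begin{theorem}\label{Th:main}
Let $A$ be a smooth geometric dg algebra over $\ZZ$.
\begin{enumerate}
\item[(i)] If $\HH_n(A_\QQ)=0$ for all odd $n$ with $|n|>3$, then $\HH_n(A_\QQ)=0$ for all odd $n$.
\item[(ii)] If $\HH_n(A_\QQ)=0$ for all even $n$ with $|n|>2$, then $\HH_{2}(A_\QQ)=\HH_{-2}(A_\QQ)=0$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Theorem \ref{Th:local} with $N=1$, the representations $V_7^\pm$ are unramified outside $7$ and crystalline at $7$.

In case (i), Lemma \ref{Lem:weights}(2) shows that $\CC_7(-j)$ occurs in $V_7^-\otimes\CC_7$ only for $-1\leq j\leq2$. By Theorem \ref{Th:Fontaine}, the Jordan--H\"older factors of $V_7^-$ are of the form $\QQ_7(k)$, which has weight $-2k$. But $V_7^-$ is pure of weight $1$. So $V_7^-=0$, and $h_n=0$ for all odd $n$.

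In case (ii), $\CC_7(-j)$ occurs in $V_7^+\otimes\CC_7$ only for $-1\leq j\leq1$. Again the Jordan--H\"older factors are of the form $\QQ_7(k)$, and purity forces $k=0$. So all Hodge--Tate weights of $V_7^+$ are zero, and $h_2=h_{-2}=0$.
\end{proof}

A smooth proper dg algebra $C$ over $\QQ$ is \emph{Calabi--Yau of dimension $d$} if $\RHom_\QQ(C,\QQ)\simeq C[d]$ as bimodules, that is, if its Serre functor is the shift $[d]$. It is \emph{connected} if its Hochschild cohomology satisfies $\HH^0(C)=\QQ$ and $\HH^i(C)=0$ for $i<0$. By a \emph{K3 category} we mean $\Perf(C)$, where $C$ is connected and Calabi--Yau of dimension $2$ and has the Hochschild homology of a K3 surface. Examples are the derived categories of twisted K3 surfaces and the Kuznetsov components of cubic fourfolds and Gushel--Mukai fourfolds; see \cite{Ku,KP}.

\begin{corollary}\label{Cor:CY}
If $C$ is a connected Calabi--Yau algebra over $\QQ$ of dimension $d\in\{1,2,3\}$, then $\Perf(C)$ has no smooth geometric model over $\ZZ$.
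\end{corollary}

\begin{proof}
The Calabi--Yau condition gives $\HH_n(C)\simeq\HH^{d-n}(C)$; see \cite[\S5]{Ku}. Hence $\HH_d(C)\neq0$, while $\HH_n(C)=0$ for $n>d$. If there were a model, Lemma \ref{Lem:weights}(3) would give $\HH_n(C)=0$ for $n<-d$ as well, contradicting Theorem \ref{Th:main}.
\end{proof}

\begin{remark}
The hypothesis of Theorem \ref{Th:main} bounds the difference $a-b$ of the Hodge indices, and not their sum. It therefore has consequences for smooth projective $\ZZ$-schemes of large dimension. For these one needs only Theorem \ref{Th:Fontaine} and the classical comparison theorems.

For example, Chenevier \cite{Ch} asks for which $n,d\geq3$ there is a hypersurface of degree $d$ in $\PP^{n-1}_\ZZ$ that is smooth over $\ZZ$, and he excludes a large range assuming the Hasse--Weil conjectures. By Griffiths' description of the Hodge numbers, the largest value of $a-b$ with $h^{a,b}\neq0$ on such a hypersurface is $n-2\lceil n/d\rceil$. So, unconditionally, there is none when
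\[
1\leq n-2\lceil n/d\rceil\leq3 .
\]
Beyond the range $n\leq5$ of the theorem of Fontaine and Abrashkin, this excludes cubics with $6\leq n\leq11$ or $n=13$, quartics with $n=6,7,9$, quintics with $n=6,7$, and sextics with $n=7$.
\end{remark}

\section{Example: an Enriques category over $\ZZ$}\label{Sec:Enriques}

The derived category of an Enriques surface in characteristic zero has Serre functor $\sigma\circ[2]$, where $\sigma$ is a nontrivial involution, and the associated double cover is a K3 surface. Categories with a Serre functor of this form are called \emph{Enriques categories}; see \cite{KP}. We now construct one over $\ZZ$.

\subsection{The stack}
Let $S_0=\overline{M}_{0,5}$ be the blowup of $\PP^2_\ZZ$ at the three coordinate points and $(1:1:1)$. Its boundary consists of the four exceptional curves $E_i$ and the strict transforms of the six lines joining two of these points. It is a relative simple normal crossings divisor, of class $6H-2\sum E_i=-2K_{S_0}$, and its components meet along fifteen disjoint sections.

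Let $S\to S_0$ be the blowup of these sections, and let $D\subset S$ be the strict transform of the boundary. Then $S$ is smooth and projective over $\ZZ$, the divisor $D$ is a disjoint union of ten copies of $\PP^1_\ZZ$, and
\begin{equation}\label{Eq:D}
\cO_S(D)\simeq\omega_{S/\ZZ}^{\otimes-2}.
\end{equation}

Let $\rho\colon\cS\to S$ be the stack of square roots of $D$ \cite{Ca}, with its tautological divisor $\cD$, so that $\rho^*D=2\cD$. It is smooth and proper over $\ZZ$. Its nontrivial stabilizers are $\bmu_2$, so it is tame in the sense of \cite{AOV}, including in characteristic $2$. In particular $\rho_*$ is exact, and $\rho_*\cO(k\cD)=\cO(\lfloor k/2\rfloor D)$.

\begin{proposition}
There is a smooth geometric dg algebra $A$ over $\ZZ$ with $\Perf(A)\simeq\Perf(\cS)$. On every fiber, the Serre functor is $(-\otimes\omega)[2]$, where $\omega$ is a line bundle of order exactly $2$. Over $\QQ$, the corresponding $\bmu_2$-torsor over $\cS$ is a K3 surface.
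\end{proposition}

\begin{proof}
The bundle $\cO\oplus\cO(\cD)$ contains both characters of each stabilizer. As $\cS$ is tame, it is a projective generator locally over $S$. Hence $\Perf(\cS)$ is the category of perfect modules over its endomorphism algebra
\[
\Lambda=\begin{pmatrix}\cO_S&\cO_S(-D)\\ \cO_S&\cO_S\end{pmatrix}.
\]

Let $\cX$ be the blowup of $S\times\PP^1$ along $D\times\{0\}$, with exceptional divisor $E$ and projection $q\colon\cX\to S$. It is smooth and projective over $\ZZ$, and
\[
Rq_*\cO=Rq_*\cO(E)=\cO_S,\qquad Rq_*\cO(-E)=\cO_S(-D).
\]
So the derived endomorphism algebra of $\cO\oplus\cO(E)$ over $S$ is also $\Lambda$, and we get a fully faithful functor $\Perf(\cS)\to\Perf(\cX)$. By the sequence
\[
0\to\cO\to\cO(E)\to\cO_E(E)\to0,
\]
its image is generated by $q^*\Perf(S)$ and by the pullback of $\Perf(D)$ to $E$, twisted by $\cO_E(E)$. These are two adjacent components in the semiorthogonal decomposition of $\Perf(\cX)$ given by the projective bundle and blowup formulas. A semiorthogonal component of a smooth category is smooth \cite{LS}. The endomorphism algebra $A$ of a generator of the image is therefore smooth, and it is geometric by construction.

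Since $\lfloor k/2\rfloor+\lfloor(1-k)/2\rfloor=0$, multiplication identifies the dual of $\rho_*\cO(k\cD)$ with $\rho_*\cO((1-k)\cD)$. So the relative dualizing sheaf of $\rho$ is $\cO(\cD)$. The Serre functor is thus $(-\otimes\omega)[2]$, with $\omega=\rho^*\omega_{S/\ZZ}\otimes\cO(\cD)$. By \eqref{Eq:D} we have $\omega^{\otimes2}\simeq\cO$. On no fiber is $\omega$ trivial, because the stabilizers along $\cD$ act on it by the nontrivial character.

Over $\QQ$, the torsor is the double cover of $S_\QQ$ branched along the smooth curve $D_\QQ\in|-2K|$. This is a smooth connected surface with trivial canonical bundle. Its irregularity is $h^1(\cO_{S_\QQ})+h^1(\omega_{S_\QQ})=0$, so it is a K3 surface.
\end{proof}

\begin{remark}
Over $\CC$ this K3 surface is the one with transcendental lattice of discriminant $4$, and its description as a double cover is due to Vinberg \cite{Vi}. The $\bmu_2$-torsor is defined over all of $\cS$ and is smooth over $\ZZ[1/2]$, but it is singular in characteristic $2$. Corollary \ref{Cor:CY} shows that its derived category has no smooth geometric model over $\ZZ$, although its $\bmu_2$-equivariant derived category does.
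\end{remark}

\end{document}
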